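\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\nr}{\mathrm{nr}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}

\title[Graphs of Frobenius and the Fermat cubic]{Graphs of Frobenius and unramified cohomology of the cube of the Fermat cubic}
\author{Claude}
\date{Autonomous unpublished manuscript}

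\begin{document}

\begin{abstract}
Let $E$ be the Fermat cubic over a finite field of characteristic $p\neq3$. Scavia and Suzuki proved that the $\ell$-primary unramified cohomology of $E^3$ vanishes in degree $3$ and that $H^4(E^3,\Z_\ell(2))$ is spanned by cycle classes, for all primes $\ell\neq p$ if $E$ is supersingular and for those with $\ell>3$ if $E$ is ordinary. We give a short proof, which also covers $\ell=2$ in the ordinary case.

By duality, the problem is to detect classes of degree $3$ by restricting them to curves. We do this with a trace computation on graphs of Frobenius and the expansion of a $3\times3$ determinant.
\end{abstract}

\maketitle

\section{Introduction}

Colliot-Th\'el\`ene and Kahn \cite[Question 5.4]{CTK} asked whether the third unramified cohomology group of a smooth projective threefold over a finite field is always zero. Building on work of Schoen \cite{Sch95,Sch99,Sch02}, Scavia and Suzuki \cite{SS} recently treated the cube of the Fermat cubic. The purpose of this paper is to give a simpler proof of their theorem.

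\subsection{The cube of the Fermat cubic}

We prove the following statement.

\begin{thm}\label{thm:main}
Let $E$ be the plane curve $x^3+y^3+z^3=0$ over a finite field $k$ of characteristic $p\neq3$. Let $\ell$ be a prime different from $p$, and different from $3$ if $p\equiv1\pmod3$.
\begin{enumerate}
\item The cycle map $CH^2(E^3)\otimes\Z_\ell\to H^4(E^3,\Z_\ell(2))$ is onto.
\item Both $H^3_{\nr}(k(E^3)/k,\Q_\ell/\Z_\ell(2))$ and $H^3_{\nr}(\overline k(E^3)/\overline k,\Q_\ell/\Z_\ell(2))$ are zero.
\end{enumerate}
\end{thm}

Let us place this in relation to earlier work.

\begin{enumerate}
\item Theorem~\ref{thm:main} contains \cite[Theorem 1.1]{SS}, and adds to it the case $\ell=2$, $p\equiv1\pmod3$. As in \cite{SS}, the case $\ell=3$, $p\equiv1\pmod3$ is left open. We do not discuss the conditional theorems or the Fano examples of that paper.
\item Part (2) is deduced from part (1) by general results of \cite{CTK}, recalled in Theorem~\ref{thm:CTK}. This deduction is the same as in \cite{SS}. The simplification concerns part (1).
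\item No result of \cite{SS,Sch95,Sch99,Sch02} is used. The proof of (1) relies on the formalism of \'etale cohomology, the Chebotarev density theorem, and classical facts about elliptic curves.
\end{enumerate}

\subsection{Detecting cohomology classes on curves}

Call a class in $H^3(X,\Z/\ell)$, where $X$ is proper over $\overline\F_p$, \emph{invisible} if it comes from a class over a finite field whose restriction to every curve is zero. This is a real condition, since curves over finite fields have cohomology in degree $3$. Duality reduces Theorem~\ref{thm:main} to the next result.

\begin{thm}\label{thm:invisible}
Under the assumptions of Theorem~\ref{thm:main}, every invisible class in $H^3(E^3_{\overline k},\Z/\ell)$ is zero.
\end{thm}

The proof has three steps. First, restriction to abelian surfaces shows that an invisible class on $E^3$ is a trilinear form on $E[\ell]$ which is balanced over $\End(E)$. This settles the supersingular case, and in the ordinary case it shows that the class is invariant under a group $G$ of order $9$.

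Second, consider the fiber square of a family of elliptic curves whose mod $\ell$ monodromy representation $\rho$ is absolutely irreducible. A class of degree $3$ on this threefold defines a cocycle $c$, and hence a first-order deformation $(1+\varepsilon c)\rho$ of $\rho$. If the class vanishes on the two axes of a fiber, then its value on the graph of Frobenius in that fiber is
\begin{equation}\label{eq:intro}
\tr(c(g)\rho(g)),
\end{equation}
where $g$ is the corresponding Frobenius element. This is the derivative of the trace of the deformation, and a deformation with constant trace is trivial.

Third, the six terms of a $3\times3$ determinant embed an explicit open subset of $E^3/G$ into such a fiber square. Extension by zero then transports the class.

\subsection{Comparison with the method of Schoen and Scavia--Suzuki}

The geometric strategy is Schoen's. He used complex multiplication cycles in fibers selected by a density theorem \cite{Sch95,Sch99}, and he found a rational map from the cube of an elliptic curve with $j=0$ to the fiber square of the Hesse pencil \cite[Theorem 13.2]{Sch95}. Our map \eqref{eq:h} is a variant of his, for a $3$-isogenous pencil. Evaluating a cocycle at a Frobenius element is also the central step of \cite[Theorem 3.4]{SS}, which is the closest precursor of \eqref{eq:intro}. The fact about deformations is a special case of a theorem of Carayol \cite[Th\'eor\`eme 1]{Car}. Testing the surjectivity of a cycle map on the dual side is a standard device; see \cite[\S1.2]{TX} for a recent instance.

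Two changes account for the shorter proof. The first is to use the graph of Frobenius itself, so that the value of a class is a trace. This replaces the connecting-map criterion of \cite[\S3]{SS}, with its auxiliary covers and ten hypotheses, as well as the results on projectors and complex multiplication cycles quoted in \cite[\S5]{SS}. The second is that invisibility makes sense for compactly supported classes on open and singular varieties. We therefore need no Abel--Jacobi maps (compare \cite[\S2]{SS}), no resolution of the fiber square or of the rational map, and no comparison with characteristic zero (compare \cite[\S6]{SS}).

\subsection{Organization of the paper}

In Section~\ref{sec:invisible} we introduce invisible classes and relate them to the cycle map. Section~\ref{sec:frobenius} contains the trace computation, and Section~\ref{sec:threefold} the geometry of the fiber square. Theorems~\ref{thm:invisible} and~\ref{thm:main} are proved in Section~\ref{sec:proof}.

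\subsection*{Notation}

We fix distinct primes $p$ and $\ell$, and set $\F\coloneqq\overline\F_p$ and $\Lambda\coloneqq\Z/\ell$. Finite fields $k$ are subfields of $\F$, and $G_k\coloneqq\operatorname{Gal}(\F/k)$. Schemes are separated and of finite type over $\F$ or over a finite field. Cohomology is \'etale, with coefficients in $\Lambda$ unless others are shown. For a scheme $V$ over a finite field, $H^i(V)$ and $H^i_c(V)$ are the groups of $V$ itself, not those of $V_\F$. We fix a primitive $\ell$-th root of unity and use it to omit Tate twists of $\Lambda$ over fields containing $\mu_\ell$.

An \'etale morphism $h\colon V\to V'$ has a trace map $h_!\colon H^i_c(V)\to H^i_c(V')$, which is extension by zero if $h$ is an open immersion. A proper flat morphism $f\colon V\to V'$ of relative dimension $1$ has a trace map $f_*\colon H^i_c(V,\mu_\ell)\to H^{i-2}_c(V')$. Both commute with base change \cite[Th\'eor\`eme 2.9]{SGA4}. If $F$ is an integral projective curve over $\F$, possibly singular, then the trace identifies $H^2(F)$ with $\Lambda$, and the K\"unneth formula gives
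\begin{equation}\label{eq:kunneth}
(\pr_{1*},\pr_{2*})\colon H^3(F\times F)\xrightarrow{\ \sim\ }H^1(F)\oplus H^1(F).
\end{equation}

For an abelian variety $A$ over $\F$, we identify $H^i(A)=\bigwedge^iH^1(A)$ with the space of alternating $i$-linear forms on $A[\ell]$. We use the Chebotarev theorem in the following form: if $U$ is a smooth connected curve over a finite field, the arithmetic Frobenius elements at the closed points of $U$ form a dense subset of $\pi_1(U)$.

\section{Invisible classes}\label{sec:invisible}

\subsection{Definition and functoriality}

Let $V_0$ be a scheme over a finite field. We say that $\alpha_0\in H^3_c(V_0)$ \emph{vanishes on curves} if it restricts to zero in $H^3_c(C)$ for every closed subscheme $C\subset V_0$ of dimension at most $1$. This property is preserved by pullback along a proper morphism, because the image of such a $C$ is again closed of dimension at most $1$. In particular, it is preserved by finite extension of the ground field.

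\begin{df}
Let $V$ be a scheme over $\F$. A class $\alpha\in H^3_c(V)$ is \emph{invisible} if the pair $(V,\alpha)$ has a model $(V_0,\alpha_0)$ over a finite field such that $\alpha_0$ vanishes on curves.
\end{df}

Since \'etale cohomology commutes with the limit over finite subfields of $\F$, every pair $(V,\alpha)$ has a model, and any two models agree over a larger finite field. Hence \emph{every} model of an invisible class vanishes on curves after a finite extension.

\begin{lem}\label{lem:functorial}
Let $h\colon V\to V'$ be a morphism of schemes over $\F$.
\begin{enumerate}
\item If $h$ is proper, then $h^*$ preserves invisible classes.
\item If $h$ is \'etale, then $h_!$ preserves invisible classes.
\item If $h$ is an open immersion and $h_!\alpha$ is invisible, then $\alpha$ is invisible.
\end{enumerate}
\end{lem}

\begin{proof}
We work with models over a sufficiently large finite field. Part (1) was observed above. For (2), if $C\subset V'_0$ is closed of dimension at most $1$, then so is $h^{-1}(C)\subset V_0$, and $(h_!\alpha_0)|_C=h_!(\alpha_0|_{h^{-1}(C)})$.

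For (3), let $C\subset V_0$ be closed of dimension at most $1$, with closure $C'$ in $V'_0$. The finite scheme $C'\setminus C$ has no cohomology in degrees $\geq2$, so $H^3_c(C)\to H^3_c(C')$ is an isomorphism. It sends $\alpha_0|_C$ to $(h_!\alpha_0)|_{C'}=0$.
\end{proof}

\subsection{Relation with the cycle map}

Let $X$ be smooth, projective and connected of dimension $d$ over a finite field $k$. Poincar\'e duality, combined with duality for $G_k$, gives a trace isomorphism $H^{2d+1}(X,\mu_\ell^{\otimes d})\simeq\Lambda$ and perfect cup product pairings
\begin{equation}\label{eq:duality}
H^i(X,\mu_\ell^{\otimes r})\times H^{2d+1-i}(X,\mu_\ell^{\otimes(d-r)})\longrightarrow\Lambda;
\end{equation}
see \cite[\S1]{Mil}.

\begin{prop}\label{prop:duality}
Let $E$ be an elliptic curve over a finite field $k$, and let $X\coloneqq E^3$. If every invisible class in $H^3(X_\F)$ is zero, then $CH^2(X)\otimes\Z_\ell\to H^4(X,\Z_\ell(2))$ is surjective.
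\end{prop}

\begin{proof}
Tate's theorem \cite{Tate} says that $\End_k(E)\otimes\Z_\ell=\End_{G_k}(T_\ell E)$. Thus $H^2(E^2_\F,\Z_\ell(1))^{G_k}$ is spanned by the two axes and the graphs of $k$-endomorphisms. Each K\"unneth summand of $H^4(X_\F,\Z_\ell(2))$ has a tensor factor of degree $2$, so the Gysin map of a coordinate plane $E^2\subset X$ identifies it with a K\"unneth summand of $H^2(E^2_\F,\Z_\ell(1))$. Hence $CH^2(X)\otimes\Z_\ell$ surjects onto $H^4(X_\F,\Z_\ell(2))^{G_k}$. It follows that the finitely generated $\Z_\ell$-module $N\coloneqq H^4(X,\Z_\ell(2))$ is spanned by cycle classes together with classes which vanish over $\F$.

By Nakayama's lemma, it suffices to show that a homomorphism $\varphi\colon N\to\Lambda$ which kills all cycle classes is zero. As $N/\ell$ embeds in $H^4(X,\mu_\ell^{\otimes2})$, by \eqref{eq:duality} the map $\varphi$ is cup product with some $\alpha_0\in H^3(X,\mu_\ell)$. Let $\widetilde C$ be the normalization of an integral curve $C\subset X$. By the projection formula, the trace isomorphism $H^3(\widetilde C,\mu_\ell)\simeq\Lambda$ sends $\alpha_0|_{\widetilde C}$ to $\varphi([C])=0$. Removing finitely many closed points does not change $H^3_c$, so $\alpha_0$ restricts to zero on every closed subscheme of dimension at most $1$. Passing to $k(\mu_\ell)$, we see that the image of $\alpha_0$ in $H^3(X_\F)$ is invisible, hence zero.

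The Hochschild--Serre spectral sequence is multiplicative and $k$ has cohomological dimension $1$, so the product of two classes which vanish over $\F$ is zero. Thus $\varphi$ also kills the elements of $N$ which vanish over $\F$, and $\varphi=0$.
\end{proof}

\subsection{Restriction to abelian surfaces}

Let $E$ be an elliptic curve over $\F$.

\begin{lem}\label{lem:surface}
Every invisible class in $H^3(E^2)$ is zero.
\end{lem}

\begin{proof}
Take a model $\alpha_0\in H^3(E_0^2)$ which vanishes on curves, over a finite field containing $\mu_\ell$. Since $\alpha_0$ vanishes on the closed fibers of $\pr_i$, the class $\pr_{i*}\alpha_0\in H^1(E_0)=\Hom(\pi_1(E_0),\Lambda)$ vanishes at every closed point. It is zero by the Chebotarev theorem, and we conclude by \eqref{eq:kunneth}.
\end{proof}

The K\"unneth summand $H^1(E)^{\otimes3}\subset H^3(E^3)$ consists of the classes which vanish on the three coordinate planes. Such a class $\alpha$, viewed as an alternating form on $E[\ell]^3$, is determined by the trilinear form
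\[
t(x,y,z)\coloneqq\alpha\bigl((x,0,0),(0,y,0),(0,0,z)\bigr),\qquad x,y,z\in E[\ell].
\]

\begin{lem}\label{lem:balanced}
If $\alpha\in H^3(E^3)$ is invisible, then $\alpha\in H^1(E)^{\otimes3}$, and
\begin{equation}\label{eq:balanced}
t(\phi x,y,z)=t(x,\phi y,z)=t(x,y,\phi z)\qquad\text{for all }\phi\in\End(E).
\end{equation}
\end{lem}

\begin{proof}
By Lemmas~\ref{lem:functorial}(1) and~\ref{lem:surface}, the pullback of $\alpha$ along any homomorphism $E^2\to E^3$ is zero. The coordinate planes give the first assertion. Pulling back along $(u,v)\mapsto(u,\phi u,v)$ and evaluating on $(x,0),(y,0),(0,z)$, we get
\[
t(x,\phi y,z)-t(y,\phi x,z)=0.
\]
For $\phi=1$ this says that $t$ is symmetric in its first two arguments. For general $\phi$ it then gives the first equality in \eqref{eq:balanced}. The same argument applied to the last two factors gives the second.
\end{proof}

\section{Graphs of Frobenius}\label{sec:frobenius}

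We begin with the case of Carayol's theorem \cite{Car} that we need, and include its proof.

\begin{lem}\label{lem:carayol}
Let $M$ be a finite-dimensional $\Lambda$-vector space, and let $\rho\colon\Pi\to\GL(M)$ be a group homomorphism whose image spans $\End(M)$. Let $c\colon\Pi\to\End(M)$ be a $1$-cocycle for the conjugation action. If $\tr(c(g)\rho(g))=0$ for all $g\in\Pi$, then $c$ is a coboundary.
\end{lem}

\begin{proof}
The map $g\mapsto\rho(g)+\varepsilon c(g)\rho(g)$ is multiplicative, with values in $\End(M)[\varepsilon]/(\varepsilon^2)$. The $\Lambda$-span $R$ of its image is a subalgebra which surjects onto $\End(M)$, and every $n+\varepsilon m\in R$ satisfies $\tr(m)=0$. If $\varepsilon m\in R$, then $\varepsilon mn\in R$ for all $n\in\End(M)$, so $\tr(mn)=0$ for all $n$, and $m=0$. Therefore $R=\{n+\varepsilon D(n)\}$ for a derivation $D$ of $\End(M)$. Derivations of a matrix algebra are inner, so $D(n)=nm-mn$ for some $m$. Then $c(g)=\rho(g)m\rho(g)^{-1}-m$.
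\end{proof}

Let $k$ be a finite field containing $\mu_\ell$, let $U$ be a smooth affine geometrically connected curve over $k$, and let $\cE\to U$ be an elliptic curve. The local system $\cE[\ell]$ corresponds to a representation $\rho\colon\pi_1(U)\to\GL(M)$, where $\dim M=2$. Let $f\colon A\coloneqq\cE\times_U\cE\to U$ be the fiber square.

\begin{prop}\label{prop:frobenius}
Assume that the image of $\rho$ spans $\End(M)$. Let $\beta\in H^3(A)$ be a class which, for every closed point $u\in U$, vanishes on $\cE_u\times0$, on $0\times\cE_u$, and on the graph of the Frobenius endomorphism of $\cE_u/k(u)$. Then $\beta$ maps to zero in $H^3(A_\F)$.
\end{prop}

\begin{proof}
Since $\mu_\ell\subset k$, the Weil pairing $e\colon M\times M\to\Lambda$ is $\pi_1(U)$-invariant. The K\"unneth formula gives isomorphisms of $\pi_1(U)$-modules
\[
R^3f_*\Lambda\simeq M\oplus M,\qquad R^2f_*\Lambda\simeq\Lambda\oplus\Lambda\oplus\End(M).
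\]
Here $\pi_1(U)$ acts on $\End(M)$ by conjugation, and $(r,s,m)$ corresponds to the alternating form
\[
\bigl((x,y),(x',y')\bigr)\longmapsto r\,e(x,x')+s\,e(y,y')+e(x,my')+e(my,x')
\]
on $M\oplus M$. This form restricts to $re$ and $se$ on the two axes. For $\phi\in\End(M)$, its pullback along $x\mapsto(x,\phi x)$ is
\begin{equation}\label{eq:graph}
\bigl(r+s\det(\phi)+\tr(m\phi)\bigr)\,e.
\end{equation}

As $M$ is irreducible, $H^0(U,R^3f_*\Lambda)=0$. The Leray spectral sequence therefore assigns to $\beta$ a class in $H^1(U,R^2f_*\Lambda)$. Represent it by a continuous cocycle $g\mapsto(r(g),s(g),c(g))$ on $\pi_1(U)$.

Let $g\in\pi_1(U)$ be an arithmetic Frobenius element at a closed point $u$. The choices defining $g$ identify $M$ with $\cE_{\bar u}[\ell]$, for a geometric point $\bar u$ over $u$. For a $k(u)$-homomorphism $\iota\colon\cE_u\to A_u$, we have
\[
\iota^*\beta\in H^3(\cE_u)=H^1(k(u),H^2(\cE_{\bar u}))=\Hom(G_{k(u)},\Lambda e).
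\]
By functoriality of the Leray spectral sequence, this homomorphism sends the Frobenius of $k(u)$ to the pullback along $\iota$ of the form $(r(g),s(g),c(g))$. Taking for $\iota$ the two axes, we obtain $r(g)=s(g)=0$. The Frobenius endomorphism of $\cE_u$ acts on $M$ as $\rho(g)$. Taking for $\iota$ its graph, we obtain from \eqref{eq:graph} that
\[
\tr(c(g)\rho(g))=0.
\]

By the Chebotarev theorem, these three equalities hold for all $g\in\pi_1(U)$. By Lemma~\ref{lem:carayol}, the class of $\beta$ in $H^1(U,R^2f_*\Lambda)$ is zero. Thus $\beta$ lies in the part of the Leray filtration coming from the groups $H^i(U,R^{3-i}f_*\Lambda)$ with $i\geq2$. The corresponding part of $H^3(A_\F)$ is zero, because $U_\F$ is an affine curve.
\end{proof}

\section{The auxiliary threefold}\label{sec:threefold}

In this section we assume that $p>3$ and $\ell\neq3$, and we work over $\F$.

\subsection{A pencil of cubics and its fiber square}

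Let $\pi\colon Y\to\A^1$ be the family of projective Weierstrass cubics
\[
y^2+\lambda xy+y=x^3,\qquad\lambda\in\A^1.
\]
It is proper and flat with integral fibers. Its discriminant and $j$-invariant are
\[
\Delta=\lambda^3-27,\qquad j=\frac{\lambda^3(\lambda^3-24)^3}{\lambda^3-27}.
\]
Let $U\coloneqq\{\lambda^3\neq27\}\subset\A^1$, let $W\coloneqq Y\times_{\A^1}Y$, and let $W_U\subset W$ be the inverse image of $U$. All of these are defined over $\F_p$.

The functions $x^2/y$, $-y/x$, $-1/x$ have product $1$ and sum $\lambda$. They identify the complement in $Y$ of the three disjoint sections $\infty$, $(0,0)$, $(0,-1)$ with the torus
\[
T\coloneqq\{(P_1,P_2,P_3)\in\G_m^3:P_1P_2P_3=1\},
\]
the inverse being $x=-1/P_3$, $y=P_2/P_3$. On $T$ we have $\pi(P)=P_1+P_2+P_3$.

\begin{lem}\label{lem:monodromy}
Let $M$ be the $\ell$-torsion of the geometric generic fiber of $\pi$. The image of $\pi_1(U)$ spans $\End(M)$.
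\end{lem}

\begin{proof}
The poles of $j$ on $\PP^1$ have orders $1,1,1,9$. At a root of $\Delta$ the reduction is multiplicative, and the Tate parameter is a uniformizer \cite[Chapter V]{Sil2}. So some element of inertia acts on $M$ as $1+n$, with $n\neq0$ and $n^2=0$.

Recall that the modular curve $X_0(\ell)$ over $\F$ is smooth, projective and connected, and that $j$ has a pole of order $\ell$ at one of its cusps \cite[Chapter 10]{KM}. If the line $n(M)$ were stable under $\pi_1(U)$, then $j$ would factor through a non-constant, hence surjective, morphism $\PP^1\to X_0(\ell)$. Then $\ell$ would divide $1$ or $9$, which is excluded. Hence some $\pi_1(U)$-conjugate $n'$ of $n$ has $n'(M)\neq n(M)$. In a basis adapted to these two lines, $n,n',nn',n'n$ are non-zero multiples of the four matrix units.
\end{proof}

\begin{lem}\label{lem:support}
Extension by zero $H^3_c(W_U)\to H^3_c(W)$ is surjective.
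\end{lem}

\begin{proof}
The surface $Y$ is the disjoint union of $T\simeq\G_m^2$ and three affine lines. Each of these has $H^1_c=0$, so $H^1_c(Y)=0$. Thus every $\beta\in H^3_c(W)$ is killed by the trace maps of the two projections $W\to Y$. By base change and \eqref{eq:kunneth}, the restriction of $\beta$ to $F\times F$ is zero for every closed fiber $F$ of $\pi$. So $\beta$ vanishes on $W\setminus W_U$, and therefore comes from $H^3_c(W_U)$.
\end{proof}

\subsection{The determinant map}\label{subsec:determinant}

The fiber $E\coloneqq\pi^{-1}(0)$ has $j=0$, so it is isomorphic over $\F$ to the Fermat cubic. It contains the dense open subset
\[
E^\circ\coloneqq E\cap T=\{(a_1,a_2,a_3):a_1a_2a_3=1,\ a_1+a_2+a_3=0\}.
\]
The group $\mu_3$ acts freely on $E^\circ$ by scalar multiplication. In Weierstrass coordinates $\zeta$ acts by $(x,y)\mapsto(\zeta^{-1}x,y)$, so it defines an automorphism of the elliptic curve $E$. Set
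\[
G\coloneqq\{(\zeta_1,\zeta_2,\zeta_3)\in\mu_3^3:\zeta_1\zeta_2\zeta_3=1\},
\]
a group of order $9$ acting on $E^3$. Let $V\subset(E^\circ)^3$ be the complement of the closed curve consisting of the triples $(a,b,c)$ of pairwise proportional vectors. Then $G$ acts freely on $V$.

For $(a,b,c)\in V$, with indices read modulo $3$, define
\begin{equation}\label{eq:h}
h(a,b,c)\coloneqq(P,Q),\qquad P_i\coloneqq a_ib_{i+1}c_{i+2},\quad Q_i\coloneqq a_ib_{i+2}c_{i+1}.
\end{equation}
Clearly $P,Q\in T$. Since the vectors $a,b,c$ lie in a common plane,
\[
(P_1+P_2+P_3)-(Q_1+Q_2+Q_3)=\det(a,b,c)=0.
\]
So $h$ is a $G$-invariant morphism from $V$ to the open subset $W^\circ\coloneqq T\times_{\A^1}T$ of $W$.

\begin{lem}\label{lem:embedding}
The induced morphism $V/G\to W$ is an open immersion. In particular, $h\colon V\to W$ is \'etale.
\end{lem}

\begin{proof}
For two vectors $a,b$ with coordinate sum zero, the quantity $[a,b]\coloneqq a_ib_{i+1}-a_{i+1}b_i$ does not depend on $i$, and it vanishes exactly when $a$ and $b$ are proportional. From \eqref{eq:h} we read off
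\begin{equation}\label{eq:inverse}
P_i-Q_i=[b,c]\,a_i,\qquad P_{i+2}-Q_{i+1}=[c,a]\,b_i,\qquad P_{i+1}-Q_{i+2}=[a,b]\,c_i.
\end{equation}
At a point of $V$, at most one of the three brackets is zero. Hence $(P,Q)$ determines two of the vectors $a,b,c$ up to scalars, which must lie in $\mu_3$. These two vectors and $P$ determine the third. So $h$ is quasi-finite.

The threefold $W^\circ$ is integral, being flat over $\A^1$ with geometrically integral generic fiber. It is a hypersurface in the smooth variety $T\times T$, and it is singular only where $P$ and $Q$ are both critical points of $\pi$. There are finitely many such points, so $W^\circ$ is normal.

For dimension reasons $h$ is dominant. By \eqref{eq:inverse}, the subfield $\F(W^\circ)\subset\F(V)$ contains the ratios $a_i/a_{i+1}$, $b_i/b_{i+1}$, $c_i/c_{i+1}$, and these generate the fixed field of $\mu_3^3$. The subgroup of $\mu_3^3$ fixing all $P_i$ and $Q_i$ is $G$. By Galois theory, $\F(W^\circ)=\F(V)^G$. Thus $V/G\to W^\circ$ is quasi-finite and birational with normal target, and it is an open immersion by Zariski's main theorem.
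\end{proof}

\section{Proofs of Theorems \ref{thm:invisible} and \ref{thm:main}}\label{sec:proof}

We first prove Theorem~\ref{thm:invisible}. Let $E$ be the Fermat cubic over $\F$, let $X\coloneqq E^3$, and let $\alpha\in H^3(X)$ be invisible. By Lemma~\ref{lem:balanced}, $\alpha$ belongs to $H^1(E)^{\otimes3}$ and its trilinear form $t$ satisfies \eqref{eq:balanced}.

\subsection{The supersingular case}

\begin{proof}[Proof of Theorem~\ref{thm:invisible} for $p\equiv2\pmod3$]
Cubing is a bijection of $\F_p$, so the Fermat cubic has as many $\F_p$-points as a line. Its Frobenius has trace zero, so $E$ is supersingular and $\End(E)$ has rank $4$ \cite[Theorem V.3.1]{Sil1}. The injection $\End(E)/\ell\to\End(E[\ell])$ is therefore bijective. Given linearly independent $x,y\in E[\ell]$, choose $\phi\in\End(E)$ with $\phi x=x$ and $\phi y=0$. Then \eqref{eq:balanced} gives $t(x,y,z)=0$ for all $z$. For fixed $x\neq0$ such vectors $y$ span $E[\ell]$, so $t=0$ and $\alpha=0$.
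\end{proof}

\subsection{The ordinary case}

\begin{proof}[Proof of Theorem~\ref{thm:invisible} for $p\equiv1\pmod3$]
We have $p>3$ and $\ell\neq3$, and we identify $E$ with the curve of \S\ref{subsec:determinant}. By \eqref{eq:balanced}, the class $\alpha$ is $G$-invariant. The intersection pairing is perfect on $H^1(E)^{\otimes3}$, so it is enough to show that $\int_X\alpha\cup\alpha'=0$ for every $\alpha'\in H^1(E)^{\otimes3}$. Here $\int$ denotes the trace map on $H^6_c$ of a threefold over $\F$.

The map $H^1_c(E^\circ)\to H^1(E)$ is onto because $E\setminus E^\circ$ is finite. The map $H^3_c(V)\to H^3_c((E^\circ)^3)$ is onto because $(E^\circ)^3\setminus V$ is a curve over $\F$. By the K\"unneth formula, $\alpha$ and $\alpha'$ are thus the extensions by zero of classes $\gamma,\gamma'\in H^3_c(V)$.

By Lemma~\ref{lem:functorial}(3) the class $\gamma$ is invisible, and by Lemma~\ref{lem:functorial}(2) so is $h_!\gamma\in H^3_c(W)$. Choose a model of $h_!\gamma$ which vanishes on curves, over a finite field containing $\mu_\ell$. By Lemma~\ref{lem:monodromy}, Proposition~\ref{prop:frobenius} applies to the restriction of this model over $U$. Hence $h_!\gamma$ maps to zero in $H^3(W_U)$. On the other hand, $h_!\gamma'$ comes from $H^3_c(W_U)$ by Lemma~\ref{lem:support}. It follows that $h_!\gamma\cup h_!\gamma'=0$.

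By Lemma~\ref{lem:embedding}, $h$ is a $G$-torsor followed by an open immersion. The projection formula now gives
\[
0=\int_Wh_!\gamma\cup h_!\gamma'=\sum_{g\in G}\int_Vg^*\gamma\cup\gamma'=\sum_{g\in G}\int_Xg^*\alpha\cup\alpha'=9\int_X\alpha\cup\alpha'.
\]
Since $9$ is invertible in $\Lambda$, we are done.
\end{proof}

\subsection{Unramified cohomology}

We use the following results of Colliot-Th\'el\`ene and Kahn.

\begin{thm}\label{thm:CTK}
Let $X$ be a smooth projective geometrically integral variety over a finite field $k$ of characteristic different from $\ell$, and let $H\coloneqq H^3_{\nr}(k(X)/k,\Q_\ell/\Z_\ell(2))$.
\begin{enumerate}
\item The quotient of $H$ by its maximal divisible subgroup is isomorphic to the torsion subgroup of the cokernel of $CH^2(X)\otimes\Z_\ell\to H^4(X,\Z_\ell(2))$.
\item If $X$ is an abelian threefold, then $H$ is finite.
\end{enumerate}
\end{thm}

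Part (1) is \cite[Th\'eor\`eme 2.2]{CTK}. Part (2) is \cite[Th\'eor\`eme 3.18]{CTK}, which applies because abelian threefolds lie in the class $B_{\mathrm{Tate}}(k)$ by \cite[Proposition 3.15]{CTK}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $E$ now be the Fermat cubic over $k$. Part (1) follows from Theorem~\ref{thm:invisible} and Proposition~\ref{prop:duality}. By Theorem~\ref{thm:CTK}, the group $H^3_{\nr}(k(E^3)/k,\Q_\ell/\Z_\ell(2))$ is then divisible and finite, hence zero. The same holds over every finite extension of $k$.

An unramified class over $\overline k$ comes from $H^3(k'(E^3),\Q_\ell/\Z_\ell(2))$ for some finite extension $k'/k$. The latter class has non-zero residue along only finitely many prime divisors of $E^3_{k'}$. These residues vanish over $\overline k$, hence over a finite extension $k''/k'$. Over $k''$ the class is unramified, and so it is zero.
\end{proof}

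\end{document}
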